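\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\X{{\mathbb X}}
\def\Fc{{\mathcal F}}
\def\Gc{{\mathcal G}}
\def\xb{{\mathbf x}}
\def\yb{{\mathbf y}}
\def\xh{\hat{\mathbf x}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\dH{{\rm d}_{\mathbb H}}
\def\dL{{\rm d}_{\mathbb L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Too soon to tell]{Too soon to tell: a short proof of the spiking transition for the smoothed Wonham filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A two-state Markov process is observed in white noise of intensity $1/\sqrt\gamma$ and estimated with a lag $C\log\gamma/\gamma$. Bernardin, Chhaibi, Najnudel and Pellegrini showed that, as $\gamma\to\infty$, the optimal estimate keeps the spikes of the Wonham filter if $C<2$ and loses them if $C>8$. They conjectured that $8$ can be replaced by $2$.

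We give a short, self-contained proof of their theorem, which also proves the conjecture. Optional sampling reduces both regimes to the question of whether a stopping time can detect a jump within the lag. Two Gaussian estimates answer this question.
\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}

Let $\xb=(\xb_t\,;\,t\ge0)$ be a c\`adl\`ag Markov process on $\{0,1\}$ which leaves $0$ at rate $\lambda_0=\lambda p$ and leaves $1$ at rate $\lambda_1=\lambda(1-p)$, where $\lambda>0$ and $p\in(0,1)$. This process is hidden, and one only sees
\begin{equation}\label{eq:obs}
\yb_t=\int_0^t\xb_u\,du+\frac{1}{\sqrt\gamma}\,B_t ,
\end{equation}
where $B$ is a Brownian motion independent of $\xb$. Write $\Fc_t=\sigma(\yb_s\,;\,s\le t)$. The \emph{filter} and the \emph{smoother} with lag $\delta\ge0$ are
\begin{equation}\label{eq:def}
\pi_t=\P(\xb_t=1\mid\Fc_t),\qquad \pi^\delta_t=\P(\xb_{t-\delta}=1\mid\Fc_t).
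\end{equation}
Both depend on $\gamma$, which we leave out of the notation. For large $\gamma$ the filter is close to $\xb$ most of the time. However, it makes very brief excursions of macroscopic height, called spikes, and these persist as $\gamma\to\infty$. The problem is to find how large the lag must be for the smoother to be free of them.

\medskip

{\bf A motivating example.} The following situation is taken from \cite{BCNP22}. A memory bit starts at $0$, and a controller intervenes when $\pi^\delta$ exceeds $\frac12$. The probability of intervening before time $H$ on a bit that has not flipped is
\begin{equation}\label{eq:misfire}
\P\Big(\max_{[0,H]}\pi^\delta>\tfrac12\ \Big|\ \xb=0\text{ on }[0,H]\Big).
\end{equation}
One wants this to be small, with a lag that is as short as possible.

\subsection{Informal statement of the result}
Take $\delta=C\log\gamma/\gamma$ and let $\gamma\to\infty$.
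\begin{itemize}
\item If $C<2$, the smoother is uniformly close to the filter. It has the same spikes, and \eqref{eq:misfire} tends to $1-e^{-\lambda pH}$.
\item If $C>2$, the graph of the smoother converges to that of $\xb$, and \eqref{eq:misfire} tends to $0$.
\end{itemize}
The constant $2$ has a statistical meaning. After a jump, the log-likelihood ratio in favour of the new state grows at speed $\gamma/2$. A jump has prior probability $\gamma^{-1+o(1)}$ of lying in a given window of length $\delta$, so the log-likelihood ratio must reach about $\log\gamma$ before the jump can be announced. This takes time $2\log\gamma/\gamma$. We show that the spikes survive when the lag is shorter than this detection delay, and vanish when it is longer.

\subsection{Literature review}
The filter goes back to Wonham \cite{Won64}, and the fixed-lag smoother was studied in \cite{CA75}. The errors of filtering and smoothing at a fixed time, for weak noise or rare jumps, are analysed in \cite{Yao85,KZ96,SAD00}. Such averaged quantities do not see the spikes.

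Tilloy, Bauer and Bernard \cite{TBB15} derived the Poisson statistics of the spikes by a heuristic martingale argument. They also observed that spikes are absent when one conditions on the whole future. Tilloy \cite{Til19} describes spikes as false alerts. The works \cite{BB18,KL19} study them through first passage times, and the convergence of the graph of $\pi$ was proved by Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini \cite{BCC+23}.

The theorem considered here is due to Bernardin, Chhaibi, Najnudel and Pellegrini \cite[Theorem 2.4]{BCNP22}, for $C<2$ and $C>8$. The range $2<C\le8$ is conjectured in Section 5.7 of that paper. We know of no other proof of the theorem, and of no earlier proof of the conjecture. The argument of \cite{BCNP22} solves the backward smoothing equation and isolates a damping integral. It then estimates this integral along each spike, using the coupling of \cite{BCC+23}, a decomposition of the trajectory, path transforms in logistic coordinates, local times and L\'evy's modulus of continuity. None of these tools is needed below.

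We use instead two classical ideas from quickest change detection \cite{Shi63,Lor71}. Lemma \ref{lem:fast} adapts the change-of-measure lower bound on the delay due to Lai \cite{Lai98}; see \cite{TV05} for its Bayesian form. Lemma \ref{lem:slow} uses a sliding-window test. Windows of this logarithmic length are used for filtering in \cite{KZ96}; see also \cite{PN26}. Our contribution is Proposition \ref{prop:reduction}, which turns such bounds into pathwise statements about the smoother.

\section{Setting and Main Theorem}

\subsection{The filter and the smoother}
Fix a horizon $H>0$ and the initial law $q=\P(\xb_0=1)\in[0,1]$. Let $J_1<J_2<\cdots$ be the jump times of $\xb$, and put $J_0=0$. We set $\xb_t=\xb_0$ for $t<0$, so that \eqref{eq:def} makes sense for all $t\ge0$. Note that $\pi^0=\pi$.

Let $\mu$ be the law of $\xb$. We use the version of $\pi^\delta$ given by the Bayes formula of Kallianpur and Striebel \cite{KS68}:
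\[
\pi^\delta_t=\frac{\int\xi_{t-\delta}\,Z_t(\xi)\,\mu(d\xi)}{\int Z_t(\xi)\,\mu(d\xi)},
\qquad
Z_t(\xi)=\exp\Big(\gamma\int_0^t\xi_u\,d\yb_u-\frac\gamma2\int_0^t\xi_u\,du\Big).
\]
All we need from it is that $\pi^\delta$ has continuous paths. This follows by dominated convergence. Indeed, $\int_0^t\xi\,d\yb$ is a sum of increments of $\yb$ whose number has all exponential moments under $\mu$, and $\mu$-almost every $\xi$ is continuous at any given time.

The two states play symmetric roles. Replacing $(\xb_t,\yb_t,p,q)$ by $(1-\xb_t,t-\yb_t,1-p,1-q)$ gives a model of the same form, with the same filtration.

\subsection{Graphs and their limits}
\

{\bf Topology:} The $\mathbb L^0$ distance between $[0,1]$-valued functions is $\dL(f,g)=\int_0^H|f_t-g_t|\,dt$. We write $\dH$ for the Hausdorff distance between compact subsets of $[0,H]\times[0,1]$. For continuous $f$ and $0\le a<H$, let
\[
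\Gc_a(f)=\{(t,f_t)\,;\ a\le t\le H\}.
\]
The completed graph $\Gc(\xb)$ is the graph of $\xb$ over $[0,H]$ together with a vertical bar $\{J_n\}\times[0,1]$ at each jump. Hausdorff convergence of completed graphs is Skorohod's $M_2$ convergence.

\medskip

{\bf Limiting processes:} For $i\in\{0,1\}$ let $S(i,m)=\{z\in[0,1]\,;\ |z-i|\le m\}$. Given $\xb$, take a Poisson point process $\mathcal P$ on $(0,H]\times(0,1)$ with intensity $\lambda_{\xb_t}\,dt\otimes m^{-2}dm$. Take also a variable $M_0\in[0,1)$, independent of $(\xb,\mathcal P)$ given $\xb_0$, with
\begin{equation}\label{eq:M0}
\P(\xb_0=i,\ M_0<m)=\big(1-|q-i|/m\big)^+,\qquad 0<m\le1 .
\end{equation}
Define the random compact sets
\[
\X^\circ=\Gc(\xb)\cup\bigcup_{(t,m)\in\mathcal P}\{t\}\times S(\xb_t,m),
\qquad
\X=\X^\circ\cup\big(\{0\}\times S(\xb_0,M_0)\big).
\]
Then $\X$ is the spike process of \cite{BCC+23,BCNP22}, and $\X^\circ$ is the same process without its initial segment. The two agree if $q\in\{0,1\}$.

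\begin{thm}[The filter without lag]\label{thm:filter}
As $\gamma\to\infty$, $\Gc_0(\pi)$ converges in law to $\X$ for $\dH$. If $\delta\to0$ and $\gamma\delta\to\infty$, then $\Gc_\delta(\pi)$ converges in law to $\X^\circ$.
\end{thm}

The first assertion is the result of \cite{BCC+23} that \cite{BCNP22} takes as an input. We prove both assertions in Appendix \ref{app:filter}, so that nothing below depends on either paper.

\subsection{Main Theorem}

\begin{thm}[Main Theorem]\label{thm:main}
Let $\gamma\to\infty$. Whenever $\delta=\delta_\gamma\to0$,
\begin{equation}\label{eq:L0}
\dL(\pi^\delta,\xb)\longrightarrow0\quad\text{in probability.}
\end{equation}
Suppose now that $\delta=C\log\gamma/\gamma$ with $C>0$.
\begin{itemize}
\item (Fast feedback regime) If $C<2$, then
\begin{equation}\label{eq:fast}
\max_{0\le t\le H}|\pi^\delta_t-\pi_t|\longrightarrow0\quad\text{in probability.}
\end{equation}
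Consequently $\Gc_0(\pi^\delta)\to\X$ and $\Gc_\delta(\pi^\delta)\to\X^\circ$ in law for $\dH$.
\item (Slow feedback regime) If $C>2$, then
\begin{equation}\label{eq:slow}
\dH\big(\Gc_\delta(\pi^\delta),\Gc(\xb)\big)\longrightarrow0\quad\text{in probability.}
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}[Plan of the proof]
Section \ref{sec:sampling} proves \eqref{eq:L0} and extends \eqref{eq:def} to stopping times. Section \ref{sec:reduction} reduces \eqref{eq:fast} and \eqref{eq:slow} to two statements on the detection of jumps, which are proved in Section \ref{sec:delay}. The convergences in law follow from \eqref{eq:fast} and Theorem \ref{thm:filter}, because $\dH(\Gc_a(f),\Gc_a(g))\le\max_{[0,H]}|f-g|$.
\end{proof}

\subsection{Further remarks}
\

{\bf On the initial segment:} In \cite[Section 4.2]{BCNP22} the smoother is considered on $[\delta,H]$ and extended to $[0,\delta]$ by a constant. The resulting graph is within $\delta$ of $\Gc_\delta(\pi^\delta)$, so it has the same limits. When $0<q<1$, the filter draws its initial segment before time $\delta$. The limit $\X$ stated in \cite{BCNP22} therefore requires keeping the times $t<\delta$, and without them it becomes $\X^\circ$. This is why we give both statements. In the slow regime these times must be left out, since $\pi_0^\delta=q$.

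\medskip

{\bf On other lags:} Condition (U) below is preserved when $\delta$ decreases, and condition (D) when $\delta$ increases. Hence, for any $\delta\to0$, \eqref{eq:fast} holds if $\limsup\gamma\delta/\log\gamma<2$ and \eqref{eq:slow} holds if $\liminf\gamma\delta/\log\gamma>2$. We do not treat $C=2$.

\medskip

{\bf On the motivating example:} Let $q=0$, so that $\pi^\delta=0$ on $[0,\delta]$. For $C>2$, \eqref{eq:misfire} tends to $0$ by \eqref{eq:slow}. For $0<m<1$, Eq.~\eqref{eq:passage} gives $\P(\max_{[0,H]}\pi<m)\to e^{-\lambda_0H/m}$. By \eqref{eq:L0}, the part of this event on which $J_1\le H$ has vanishing probability. Dividing by $\P(J_1>H)=e^{-\lambda_0H}$ and using \eqref{eq:fast} with $m$ near $\frac12$, we see that \eqref{eq:misfire} tends to $1-e^{-\lambda_0H}$ for $C<2$.

\medskip

{\bf Notations:} Limits are taken as $\gamma\to\infty$ unless stated otherwise. Stopping times always refer to the observation filtration $(\Fc_t)$. They are thus functions of $\yb$, and they may depend on $\gamma$. We write $\N=\{0,1,2,\dots\}$.

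\section{The smoother at fixed times and at stopping times}\label{sec:sampling}

The first lemma is the least-squares comparison of \cite[Section 2.2]{BCNP22}.

\begin{lemma}\label{lem:fixed}
For $\delta\ge0$ and $0<h\le t$,
\[
\E|\pi^\delta_t-\xb_t|\le\lambda\delta+\Big(\lambda h+\frac1{\gamma h}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
A time interval of length $\ell$ contains a jump with probability at most $\lambda\ell$. Hence $\E|\pi_t^\delta-\pi_t|\le\P(\xb_{t-\delta}\ne\xb_t)\le\lambda\delta$. Since $\pi_t$ is the best $\Fc_t$-measurable approximation of $\xb_t$ in $L^2$, and $B$ is independent of $\xb$,
\[
\E(\pi_t-\xb_t)^2\le\E\Big(\frac{\yb_t-\yb_{t-h}}h-\xb_t\Big)^2\le\lambda h+\frac1{\gamma h}.\qedhere
\]
\end{proof}

Taking $h=\gamma^{-1/2}$ and integrating over $t\in[h,H]$ proves \eqref{eq:L0}.

The second lemma is the standard fact that $\pi^\delta$ is an optional projection.

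\begin{lemma}\label{lem:sampling}
For $\delta\ge0$ and every bounded stopping time $\tau$, we have $\pi^\delta_\tau=\E[\xb_{\tau-\delta}\mid\Fc_\tau]$.
\end{lemma}

\begin{proof}
Let $A\in\Fc_\tau$ and $\tau_k=2^{-k}\lceil2^k\tau\rceil$. For each of the finitely many values $t$ of $\tau_k$, we have $A\cap\{\tau_k=t\}\in\Fc_t$. So \eqref{eq:def} gives $\E[\pi^\delta_{\tau_k}\one_A]=\E[\xb_{\tau_k-\delta}\one_A]$. Now $\tau_k\downarrow\tau$ as $k\to\infty$, and both processes are bounded and right-continuous.
\end{proof}

\section{Reduction to the detection of jumps}\label{sec:reduction}

\subsection{Informal discussion}
Suppose that the smoother makes a spike of height $\eps$ from $0$, and stop when it reaches $\eps$. By Lemma \ref{lem:sampling}, there is then a conditional probability $\eps$ that $\xb$ really was equal to $1$ a time $\delta$ earlier. If some alarm reliably sounds within $\delta$ of a jump, this cannot happen while that alarm is silent.

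Conversely, stop when the smoother and the filter differ by $\eps$. With conditional probability at least $\eps$, a jump has then occurred less than $\delta$ ago. So this stopping time is itself a quick detector, and if there is no quick detector the two processes must stay close.

\subsection{Formal statement}
We call the jumps \emph{undetectable}, respectively \emph{detectable}, within the lag $\delta=\delta_\gamma$ when the corresponding condition below holds.
\begin{itemize}
\item[(U)] For every $n\ge1$, $\ \sup_\tau\P(J_n\le\tau<J_n+\delta)\to0$, where $\tau$ ranges over all stopping times.
\item[(D)] For every $s\ge0$ and $i\in\{0,1\}$, with $R=\inf\{t\ge s\,;\ \xb_t\ne i\}$, there are stopping times $T=T_\gamma$ such that $\P(R\le T\le R+\delta)\to1$.
\end{itemize}

\begin{proposition}\label{prop:reduction}
Let $\delta\to0$. Then {\rm(U)} implies \eqref{eq:fast}, and {\rm(D)} implies \eqref{eq:slow}.
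\end{proposition}

\begin{proof}
Fix $\eps\in(0,\frac12)$.

\medskip
\noindent{\bf Step 1: Under (U), the smoother follows the filter.}
Let $\tau=H\wedge\inf\{t\ge0\,;\ |\pi^\delta_t-\pi_t|\ge\eps\}$. By Lemma \ref{lem:sampling} with lags $\delta$ and $0$, for every $N\ge1$,
\begin{align*}
\eps\,\P\Big(\max_{[0,H]}|\pi^\delta-\pi|\ge\eps\Big)
&\le\E|\pi^\delta_\tau-\pi_\tau|\le\P(\xb_{\tau-\delta}\ne\xb_\tau)\\
&\le\sum_{n=1}^N\P(J_n\le\tau<J_n+\delta)+\P(J_{N+1}\le H).
\end{align*}
Letting $\gamma\to\infty$ and then $N\to\infty$ gives \eqref{eq:fast}.

\medskip
\noindent{\bf Step 2: Under (D), there is no spike between jumps.}
Fix $s$ and $i$, and take $R$ and $T$ from (D). Put
\[
\tau=\inf\{t\ge s+\delta\,;\ |\pi^\delta_t-i|\ge\eps\},\qquad A=\{\tau\le H,\ \tau<T\}\in\Fc_{\tau\wedge H}.
\]
On $A\cap\{\xb_{\tau-\delta}\ne i\}$ we have $R\le\tau-\delta<T-\delta$. Hence, by Lemma \ref{lem:sampling} at time $\tau\wedge H$,
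\[
\eps\,\P(A)\le\E\big[|\pi^\delta_\tau-i|\,\one_A\big]=\P(A,\ \xb_{\tau-\delta}\ne i)\le\P(T>R+\delta)\longrightarrow0 .
\]
It follows that $\P(\tau\le H,\ \tau<R)\le\P(A)+\P(T<R)\to0$. Use this for both values of $i$. With probability tending to $1$, we get $|\pi^\delta_t-\xb_t|<\eps$ for all $t\in[s+\delta,H]$ such that $\xb$ is constant on $[s,t]$.

Apply this to the finitely many $s\in\eps\N\cap[0,H]$. Once $\delta<\eps$, each $t\in[\delta,H]$ has such an $s$ in $(t-2\eps,t-\delta]$. So, with probability tending to $1$,
\begin{equation}\label{eq:away}
|\pi^\delta_t-\xb_t|<\eps\qquad\text{for all }t\in[\delta,H]\setminus\bigcup_{n\ge1}[J_n,J_n+2\eps).
\end{equation}

\medskip
\noindent{\bf Step 3: Passing to graphs.}
Assume that $\delta<\eps$, that \eqref{eq:away} holds, and that $0$, $H$ and the jump times in $[0,H]$ are more than $3\eps$ apart. Every point $(t,\pi^\delta_t)$ of $\Gc_\delta(\pi^\delta)$ is within $\eps$ of $(t,\xb_t)$ or within $2\eps$ of a vertical bar of $\Gc(\xb)$.

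Conversely, let $(t,z)\in\Gc(\xb)$. Suppose first that $t\in[J_n,J_n+2\eps)$ for some $n\ge1$. Then \eqref{eq:away} applies at the times $J_n-\eps$ and $J_n+2\eps$, where $\xb$ takes opposite values. By continuity, $\pi^\delta$ takes every value of $[\eps,1-\eps]$ between these times, so $(t,z)$ is within $4\eps$ of $\Gc_\delta(\pi^\delta)$. For any other $t$, we have $z=\xb_{t\vee\delta}$, and $(t,z)$ is within $2\eps$ of $(t\vee\delta,\pi^\delta_{t\vee\delta})$.

Thus $\dH(\Gc_\delta(\pi^\delta),\Gc(\xb))\le4\eps$. The probability of the spacing assumption does not depend on $\gamma$ and tends to $1$ as $\eps\to0$. This proves \eqref{eq:slow}.
\end{proof}

\section{Proof of Main Theorem: The detection delay}\label{sec:delay}

Let $\delta=C\log\gamma/\gamma$. It remains to check (U) for $C<2$ and (D) for $C>2$. Neither condition involves the filter or the smoother.

\subsection{Fast feedback regime \texorpdfstring{$C<2$}{C<2}}

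\begin{lemma}\label{lem:fast}
If $C<2$, then {\rm(U)} holds.
\end{lemma}

\begin{proof}
Fix $n\ge1$, a stopping time $\tau$ and $c\in(C/2,1)$. For $j\ge0$ let
\[
A_j=\{j\le\tau<j+\delta\}\in\Fc_{j+\delta}.
\]
Write $P_\xi$ for the law of $\yb$ when $\xb$ is replaced in \eqref{eq:obs} by a deterministic path $\xi$. Let $\xi$ be a path whose $n$-th jump is at time $j$, and let $\xi'$ be the same path with its $n$-th and all later jumps erased. The two paths agree before $j$, so
\[
v:=\gamma\int_0^{j+\delta}(\xi_u-\xi'_u)^2\,du\le\gamma\delta=C\log\gamma .
\]
By the Cameron--Martin formula, $P_\xi$ has a density $L$ with respect to $P_{\xi'}$ on $\Fc_{j+\delta}$, and under $P_\xi$ the variable $\log L$ is Gaussian with mean $v/2$ and variance $v$. Splitting on $\{L\le\gamma^c\}$ and using Chebyshev's inequality, we get
\[
P_\xi(A_j)\le\gamma^cP_{\xi'}(A_j)+P_\xi(\log L>c\log\gamma)\le\gamma^cP_{\xi'}(A_j)+\frac{C}{(c-C/2)^2\log\gamma}.
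\]
Now integrate in $\xi$ with respect to $\mu$. Given $\xi'$, the time $j$ is the $(n-1)$-th jump time plus an exponential variable of rate $\lambda_0$ or $\lambda_1$. Its conditional density is therefore at most $\lambda$. Moreover $\int_0^\infty P_{\xi'}(A_j)\,dj\le\delta$ by Fubini's theorem, since $A_j=\{\tau-\delta<j\le\tau\}$. Hence
\[
\P(J_n\le\tau<J_n+\delta)\le\lambda\delta\gamma^c+\frac{C}{(c-C/2)^2\log\gamma}.
\]
This bound does not depend on $\tau$, and it tends to $0$ because $c<1$.
\end{proof}

\subsection{Slow feedback regime \texorpdfstring{$C>2$}{C>2}}

\begin{lemma}\label{lem:slow}
If $C>2$, then {\rm(D)} holds.
\end{lemma}

\begin{proof}
By symmetry take $i=0$. Choose $c\in(2,C)$ and $\theta\in(0,1)$ with $\theta^2c>2$, and put $w=c\log\gamma/\gamma$. Consider the windows $[u,u+w]$ with $u\in s+\gamma^{-1}\N$. Say that a window \emph{fires} if $\yb_{u+w}-\yb_u\ge\theta w$. The right endpoint $T$ of the first window that fires is a stopping time.

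Condition on $\xb$. Then $R$ is a finite constant, and each increment $\yb_{u+w}-\yb_u$ is Gaussian with variance $w/\gamma$. At most $\gamma R+1$ windows lie in $[s,R)$, and on each of them the mean increment is $0$. The Gaussian tail bound gives
\[
\P(T<R\mid\xb)\le(\gamma R+1)\,e^{-\theta^2\gamma w/2}=(\gamma R+1)\,\gamma^{-\theta^2c/2}\longrightarrow0 .
\]
For large $\gamma$ we have $\gamma^{-1}+w\le\delta$, and $\xb=1$ on $[R,R+\delta]$. The first window with $u\ge R$ then lies in $[R,R+\delta]$ and has mean increment $w$. If $T>R+\delta$, this window does not fire, so
\[
\P(T>R+\delta\mid\xb)\le\gamma^{-(1-\theta)^2c/2}\longrightarrow0 .
\]
Both limits hold for almost every $\xb$, and dominated convergence gives (D).
\end{proof}

Together with Proposition \ref{prop:reduction}, these two lemmas prove \eqref{eq:fast} and \eqref{eq:slow}, and hence Theorem \ref{thm:main}.

\appendix

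\section{The spikes of the filter without lag}\label{app:filter}

We prove Theorem \ref{thm:filter}. The proof in \cite{BCC+23} uses a time change and excursion theory, and covers a large class of diffusions. For the filter, one martingale is enough. The use of optional stopping follows the heuristic of \cite[Appendix B]{TBB15}, and limiting passage-time laws of the form found below appear in \cite{BB18,KL19}.

Let $\xh_t=\one_{\{\pi_t>1/2\}}$. By Lemma \ref{lem:fixed}, both $\pi_t$ and $\xh_t$ tend to $\xb_t$ in $L^1$ for each $t>0$. Let $(Q_h)$ be the transition semigroup of $\xb$. For $h>0$, $z\in[0,1]$ and $i\in\{0,1\}$ define
\begin{align*}
K_h(z;i,m)&=\big(1-|z-i|/m\big)^+\,e^{-\lambda_ih/m}\qquad(0<m<1),\\
K_h(z;i,\infty)&=(1-z)\,Q_h(0,i)+z\,Q_h(1,i).
\end{align*}
These functions are Lipschitz in $(h,z)$.

\begin{lemma}\label{lem:cell}
Fix $t>0$, $i\in\{0,1\}$ and $m\in(0,1)\cup\{\infty\}$. Uniformly in $s\in[0,t)$,
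\[
\P\Big(\xh_t=i,\ \max_{[s,t]}|\pi-i|<m\ \Big|\ \Fc_s\Big)-K_{t-s}(\pi_s;i,m)\longrightarrow0\quad\text{in }L^1 .
\]
\end{lemma}

\begin{proof}
The Markov property gives $\P(\xb_t=i\mid\Fc_s)=K_{t-s}(\pi_s;i,\infty)$, which settles $m=\infty$. Let $m<1$ and, by symmetry, $i=0$.

The process $\xb_u-\int_0^u(\lambda_0-\lambda\xb_v)\,dv$ is a martingale for the filtration of $(\xb,B)$. By conditioning, $\pi_u-\int_0^u(\lambda_0-\lambda\pi_v)\,dv$ is an $(\Fc_u)$-martingale. Put $r=\lambda_0/m$ and $N_u=(1-\pi_u/m)\,e^{-r(t-u)}$. Integration by parts shows that
\[
N_u-\frac{\lambda-r}{m}\int_0^u\pi_v\,e^{-r(t-v)}\,dv,\qquad 0\le u\le t,
\]
is a martingale. Let $\sigma=\inf\{u\ge s\,;\ \pi_u\ge m\}$. On $\{\pi_s<m\}$ we have $N_s=K_{t-s}(\pi_s;0,m)$ and $N_{\sigma\wedge t}=(1-\pi_t/m)\one_{\{\sigma>t\}}$. With $g_u=\pi_u\one_{\{\pi_u<m\}}$, optional stopping gives
\begin{equation}\label{eq:passage}
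\big|\P(\sigma>t\mid\Fc_s)-K_{t-s}(\pi_s;0,m)\big|\le\frac1m\,\E\Big[g_t+|\lambda-r|\int_0^tg_u\,du\ \Big|\ \Fc_s\Big].
\end{equation}
This also holds on $\{\pi_s\ge m\}$, where the left side vanishes. Since $g_u\le|\pi_u-\xb_u|/(1-m)$, the expectation of the right side tends to $0$, and it does not depend on $s$. Finally, $\P(\sigma>t,\ \xh_t=1)\le2\,\E g_t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filter}]
Fix $n\ge1$ and put $h=H/n$, $t_k=kh$ and $I_k=[t_{k-1},t_k]$. For $1\le k\le n$ define
\[
\rho^\gamma_k=\max_{t\in I_k}|\pi_t-\xh_{t_k}|,\qquad
\rho_k=\max\{|z-\xb_{t_k}|\,;\ (t,z)\in\X,\ t\in I_k\}.
\]
Let $V^\gamma=(\xh_{t_k},\rho^\gamma_k)_{1\le k\le n}$ and $V=(\xb_{t_k},\rho_k)_{1\le k\le n}$.

\medskip
\noindent{\bf Step 1: $V^\gamma$ converges in law to $V$.}
Take $i_k\in\{0,1\}$ and $m_k\in(0,1)\cup\{\infty\}$. Condition successively on $\Fc_{t_{n-1}},\dots,\Fc_0$. Using Lemma \ref{lem:cell}, the convergence $\pi_{t_k}-\xh_{t_k}\to0$ for $k\ge1$, and $\pi_0=q$, we obtain
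\begin{equation}\label{eq:product}
\P\big(\xh_{t_k}=i_k,\ \rho_k^\gamma<m_k\text{ for all }k\big)\longrightarrow K_h(q;i_1,m_1)\prod_{k=2}^nK_h(i_{k-1};i_k,m_k).
\end{equation}
The right side is the corresponding probability for $V$. Indeed, for $m<1$, the event $\{\xb_{t_k}=i,\ \rho_k<m\}$ says that $\xb=i$ throughout $I_k$ and that no spike above $I_k$ has size $m$ or more. Starting from state $i$, this has probability $e^{-\lambda_ih}e^{-\lambda_ih(1/m-1)}=e^{-\lambda_ih/m}$. For $k=1$ there is the additional factor \eqref{eq:M0}. For $m=\infty$ only the value of $\xb_{t_k}$ is prescribed. The factors multiply by the Markov property of $\xb$ and the independence properties of $\mathcal P$. Thus the joint distribution functions converge on a dense set, which proves the claim.

\medskip
\noindent{\bf Step 2: Recovering the graphs.}
The map $\Phi\big((i_k,m_k)_k\big)=\bigcup_kI_k\times S(i_k,m_k)$ is continuous on $(\{0,1\}\times[0,1])^n$ for $\dH$. The heights reached by $\X$ above $I_k$ form exactly the segment $S(\xb_{t_k},\rho_k)$. The range $\pi(I_k)$ is a subinterval of $S(\xh_{t_k},\rho^\gamma_k)$ that contains both $\pi_{t_k}$ and the endpoint farthest from $\xh_{t_k}$. Therefore
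\[
\dH\big(\X,\Phi(V)\big)\le h,\qquad
\dH\big(\Gc_0(\pi),\Phi(V^\gamma)\big)\le h+\max_{1\le k\le n}|\pi_{t_k}-\xh_{t_k}| .
\]
With Step 1, this gives $\limsup|\E F(\Gc_0(\pi))-\E F(\X)|\le2h$ for every bounded $1$-Lipschitz function $F$. Letting $n\to\infty$ proves the first assertion.

\medskip
\noindent{\bf Step 3: Starting at time $\delta$.}
Suppose $\delta\to0$ and $\gamma\delta\to\infty$. Lemma \ref{lem:fixed}, applied to $\pi$ at time $\delta$ with a window of length $\delta$, shows that $\pi_\delta-\xb_\delta\to0$ in $L^1$. Hence $\pi_\delta\to\xb_0$ in $L^1$. Repeat Steps 1 and 2 with $\X^\circ$ in place of $\X$, and with the maximum in $\rho^\gamma_1$ taken over $[\delta,h]$. The last conditioning is now on $\Fc_\delta$, so the first factor in \eqref{eq:product} becomes
\[
\lim\E K_{h-\delta}(\pi_\delta;i_1,m_1)=\E K_h(\xb_0;i_1,m_1).
\]
This is the first factor for $\X^\circ$, and the rest of the argument is unchanged.
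\end{proof}

\begin{thebibliography}{BCNP22}

\bibitem[BB18]{BB18}
M.~Bauer and D.~Bernard.
Stochastic spikes and strong noise limits of stochastic differential equations.
{\em Ann. Henri Poincar\'e}, 19, 2018. arXiv:1705.08163.

\bibitem[BCC+23]{BCC+23}
C.~Bernardin, R.~Chetrite, R.~Chhaibi, J.~Najnudel and C.~Pellegrini.
Spiking and collapsing in large noise limits of SDEs.
{\em Ann. Appl. Probab.}, 33:417--446, 2023.

\bibitem[BCNP22]{BCNP22}
C.~Bernardin, R.~Chhaibi, J.~Najnudel and C.~Pellegrini.
To spike or not to spike: the whims of the Wonham filter in the strong noise regime.
arXiv:2211.02032, 2022. Numbering refers to the arXiv version.

\bibitem[CA75]{CA75}
D.~Clements and B.~D.~O. Anderson.
A nonlinear fixed-lag smoother for finite-state Markov processes.
{\em IEEE Trans. Inform. Theory}, 21:446--452, 1975.

\bibitem[KL19]{KL19}
M.~Kolb and M.~Liesenfeld.
Stochastic spikes and Poisson approximation of one-dimensional stochastic differential equations with applications to continuously measured quantum systems.
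{\em Ann. Henri Poincar\'e}, 20, 2019. arXiv:1804.09501.

\bibitem[KS68]{KS68}
G.~Kallianpur and C.~Striebel.
Estimation of stochastic systems: arbitrary system process with additive white noise observation errors.
{\em Ann. Math. Statist.}, 39:785--801, 1968.

\bibitem[KZ96]{KZ96}
R.~Khasminskii and O.~Zeitouni.
Asymptotic filtering for finite state Markov chains.
{\em Stochastic Process. Appl.}, 63:1--10, 1996.

\bibitem[Lai98]{Lai98}
T.~L. Lai.
Information bounds and quick detection of parameter changes in stochastic systems.
{\em IEEE Trans. Inform. Theory}, 44:2917--2929, 1998.

\bibitem[Lor71]{Lor71}
G.~Lorden.
Procedures for reacting to a change in distribution.
{\em Ann. Math. Statist.}, 42:1897--1908, 1971.

\bibitem[PN26]{PN26}
A.~Pambukyan and H.~Nersisyan.
Sliding-window detection of hidden regimes under stochastic switching.
arXiv:2611.34905, 2026.

\bibitem[SAD00]{SAD00}
L.~Shue, B.~D.~O. Anderson and F.~De~Bruyne.
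Asymptotic smoothing errors for hidden Markov models.
{\em IEEE Trans. Signal Process.}, 48:3289--3302, 2000.

\bibitem[Shi63]{Shi63}
A.~N. Shiryaev.
On optimum methods in quickest detection problems.
{\em Theory Probab. Appl.}, 8:22--46, 1963.

\bibitem[TBB15]{TBB15}
A.~Tilloy, M.~Bauer and D.~Bernard.
Spikes in quantum trajectories.
{\em Phys. Rev. A}, 92:052111, 2015.

\bibitem[Til19]{Til19}
A.~Tilloy.
Continuous collapse models on finite dimensional Hilbert spaces.
arXiv:1910.03278, 2019.

\bibitem[TV05]{TV05}
A.~G. Tartakovsky and V.~V. Veeravalli.
General asymptotic Bayesian theory of quickest change detection.
{\em Theory Probab. Appl.}, 49:458--497, 2005.

\bibitem[Won64]{Won64}
W.~M. Wonham.
Some applications of stochastic differential equations to optimal nonlinear filtering.
{\em J. SIAM Ser. A Control}, 2:347--369, 1964.

\bibitem[Yao85]{Yao85}
Y.-C. Yao.
Estimation of noisy telegraph processes: nonlinear filtering versus nonlinear smoothing.
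{\em IEEE Trans. Inform. Theory}, 31:444--446, 1985.

\end{thebibliography}

\end{document}
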